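\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\U}{\mathbb U}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\LDAG}{\mathbf{LDAG}}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[On splitting central extensions]{On splitting central extensions of simple differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minchenko's theorem that a central extension of a non-commutative simple linear differential algebraic group by a unipotent group of smaller differential type splits, and of its consequence that non-commutative almost simple groups are simple. The proof averages over the fibers of a product of commutators. It works over any differential field of characteristic zero and uses neither the classification of simple differential algebraic groups nor the theory of abstract central extensions of Chevalley groups.
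\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Cassidy and Singer~\cite{CS} proved a Jordan--H\"older theorem for differential algebraic groups in which the factors are \emph{almost simple}: their proper normal closed subgroups are not required to be finite, only to have smaller differential type. Minchenko~\cite[Theorems 2 and 3]{Mi} showed that, among non-commutative linear differential algebraic groups (LDAGs), this relaxation produces no new groups. He derived this from a splitting theorem for central extensions of simple LDAGs.

We give a new proof of both results (Theorems~\ref{thm:split} and~\ref{thm:simple}). The original proof has three stages. Cassidy's classification~\cite{Ca89} identifies the simple quotient with a Chevalley group over a field of constants. The theory of Steinberg~\cite{St} and Matsumoto~\cite{Ma} then splits the extension of abstract groups. Finally, results of Borel and Tits~\cite{BT} are used to show that the splitting is differential algebraic. Over a universal field, Freitag's indecomposability theorem~\cite{Fr} can replace the last stage. Freitag and Minchenko~\cite{FM} found a second route, through a superstable version of the theorem of Alt{\i}nel and Cherlin~\cite{AC} on central extensions of algebraic groups; it too depends on the classification and on $K$-theory.\footnote{The paper~\cite{FM} is described here from memory.}

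None of these results is used below. Given a central extension $E\to G$, we choose $g_1,\ldots,g_r$ so that the map $x\mapsto[g_1,x]\cdots[g_r,x]$ from $G$ to itself is dominant and generically finite. Commutators lift canonically to $E$, so we get a finite-valued section over an open subset of $G$. Averaging it gives a rational map from $E$ to the kernel. If $E$ is strongly connected and the kernel has smaller type, this map is constant, and that forces the kernel to be finite. The antecedents of these steps are listed in Remark~\ref{rem:credit}.

One may ask whether the hypotheses can be weakened. The condition on types cannot be dropped~\cite[Section 4]{Mi}. Non-commutativity of $G$ is assumed in the abstract and in the proof of~\cite{Mi}, but is not repeated in the statement of Theorem~2 there. We check that it can be omitted over a universal field and that it is necessary over a general one.

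Section~\ref{sec:Prelim} lists the foundational facts that we use, and Section~\ref{sec:Main} contains the whole proof. Section~\ref{sec:Comm}, on which nothing else depends, treats commutative $G$.

\section{Preliminaries}\label{sec:Prelim}

Our references are~\cite{Ko73} for differential algebra, \cite{Ca72,Ca75,Ko85} for LDAGs, and~\cite{Hu} for linear algebraic groups (LAGs).

\subsection{Definitions and conventions}\label{sec:conv}
Let $k$ be a field of characteristic $0$ with a finite set $\Delta$ of commuting derivations, and let $\U$ be a $\Delta$-field universal over $k$. We identify all sets and groups with their $\U$-points. Unless the Zariski topology is named, topological terms refer to the Kolchin topology. This topology is Noetherian, and products of irreducible closed sets are irreducible.

An LDAG is a closed subgroup of some $\GL_n(\U)$. It has finitely many components, and it is irreducible if it is connected. The LDAGs defined over $k$, with the differential polynomial homomorphisms over $k$, form the category $\LDAG_k$. Kernels, images, and quotients by normal closed $k$-subgroups belong to $\LDAG_k$, and a bijective morphism is an isomorphism~\cite[Proposition 8, p.~909]{Ca72}. The only property of unipotent LDAGs that we need is that they are torsion-free. We write $[g,x]=gxg^{-1}x^{-1}$.

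\subsection{Constructible sets and maps}\label{sec:constr}
A set is \emph{constructible} if it is a Boolean combination of closed sets, and a map is constructible if its graph is. By quantifier elimination~\cite{McG}, every set defined by a first-order formula over a $\Delta$-subfield $F\subset\U$ is constructible over $F$. In particular, this holds for images of constructible sets under constructible maps.

Let $X$ be an irreducible closed set defined over a $\Delta$-finitely generated extension $F\subset\U$ of $k$. It has a \emph{generic point} $x$ over $F$, that is, a point such that every differential polynomial over $F$ vanishing at $x$ vanishes on $X$. A subset of $X$ that is constructible over $F$ and contains $x$ contains a non-empty open subset of $X$. If a map $f$ is constructible over $F$ and defined at $x$, the coordinates of $f(x)$ lie in the $\Delta$-field $F\langle x\rangle$. Consequently, a constructible map defined on a dense subset of $X$ agrees on a non-empty open subset with a fraction $P/Q$, where $Q$ is a differential polynomial and $P$ is a tuple of them.

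\subsection{Differential type}
For a tuple $x$, let $F\{x\}_{\le s}$ be the $F$-algebra generated by the derivatives of order at most $s$ of its coordinates. If $x$ is generic for $X$, the transcendence degree of $F\{x\}_{\le s}$ over $F$ is a polynomial in $s$ for large $s$. The degree of this polynomial is the \emph{differential type} $\tau(X)$, with $\tau=-1$ for a point. For reducible $X$, one takes the maximum over the components. We use the following properties (see~\cite[Section 2.1]{CS} and~\cite[Chapter IV.4]{Ko85}).
\begin{enumerate}
\item[(T1)] $\tau(X^r)=\tau(X)$ for $r\ge1$.
\item[(T2)] If a dense subset of an irreducible closed set $X$ admits a constructible injection into a closed set $Y$, then $\tau(X)\le\tau(Y)$.
\item[(T3)] $\tau(E)=\max\{\tau(N),\tau(E/N)\}$ for a normal closed subgroup $N$ of an LDAG $E$.
\end{enumerate}
Property (T2) is the birational invariance and monotonicity of $\tau$: for such an injection $f$ and generic $x$, one has $F\langle x\rangle=F\langle f(x)\rangle$ by Section~\ref{sec:constr}.

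\subsection{Strongly connected, simple and almost simple LDAGs}
Let $E\in\LDAG_k$ be infinite. Among the closed subgroups $N$ with $\tau(E/N)<\tau(E)$, defined over $k$ or not, there is a smallest one, the \emph{strong identity component} $E_0$. It is connected, normal and defined over $k$, and it satisfies $\tau(E_0)=\tau(E)$ and $(E_0)_0=E_0$ \cite[Section 2.2.1]{CS}. One calls $E$ \emph{strongly connected} if $E=E_0$.

The group $E$ is \emph{simple} if it is connected and its proper normal closed $k$-subgroups are finite. It is \emph{almost simple} if its proper normal closed $k$-subgroups have type less than $\tau(E)$.

\section{Main Result}\label{sec:Main}

We prove the following two theorems of Minchenko.

\begin{theorem}\label{thm:split}
Let $A\hookrightarrow E\stackrel{\pi}{\twoheadrightarrow}G$ be a central extension in $\LDAG_k$, where $G$ is simple and non-commutative, $A$ is unipotent, and $\tau(A)<\tau(G)$. Then $\pi$ restricts to an isomorphism $E_0\to G$. In particular, the extension splits over $k$.
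\end{theorem}

\begin{theorem}\label{thm:simple}
If $E\in\LDAG_k$ is almost simple and non-commutative, then $E$ is simple.
\end{theorem}

Two preparatory lemmas lead to the Central Lemma, from which we deduce first Theorem~\ref{thm:simple} and then Theorem~\ref{thm:split}.

\subsection{Two lemmas}

\begin{lemma}\label{lem:const}
Let $E$ be a strongly connected LDAG and $X$ a closed set with $\tau(X)<\tau(E)$. Then every constructible map $f$ from a non-empty open subset of $E$ to $X$ is constant on some non-empty open subset.
\end{lemma}

\begin{proof}
By Section~\ref{sec:constr}, we may assume that $f=P/Q$. By continuity, this fraction takes values in $X$ at all points of $E$ where $Q\ne0$. For $g,h\in E$, write $g\sim h$ if
\begin{equation}\label{eq:sim}
P(xgy)\,Q(xhy)=P(xhy)\,Q(xgy)
\end{equation}
for all $x,y\in E$. This says that $f(xgy)=f(xhy)$ as rational maps on the irreducible set $E\times E$, so $\sim$ is an equivalence relation. It is closed and invariant under left and right translations. Hence its classes are the cosets of a normal closed subgroup $N$.

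By Noetherianity, $\sim$ is already defined by the equations~\eqref{eq:sim} for finitely many pairs $(x_i,y_i)$, $1\le i\le r$. The map
$$
\varphi(g):=\bigl(f(x_1gy_1),\ldots,f(x_rgy_r)\bigr)\in X^r
$$
is defined on a non-empty open subset of $E$, and there $\varphi(g)=\varphi(h)$ if and only if $gN=hN$. So $\varphi$ induces a constructible injection of a dense subset of $E/N$ into $X^r$. By (T1) and (T2), $\tau(E/N)\le\tau(X)<\tau(E)$, whence $N=E$. Setting $x=y=1$ in~\eqref{eq:sim} shows that $f$ is constant.
\end{proof}

In particular, every differential polynomial map $E\to X$ is constant. Applying this to $x\mapsto xzx^{-1}$, we recover an observation of Cassidy and Singer:
\begin{equation}\label{eq:central}
\text{in a strongly connected LDAG, normal closed subgroups of smaller type are central.}
\end{equation}

\begin{lemma}\label{lem:word}
Let $H$ be a connected semisimple LAG over $\U$, and let $G\subset H$ be a connected, Kolchin closed, Zariski dense subgroup. There exist $g_1,\ldots,g_r\in G$, an integer $\ell$, and a non-empty open set $O\subset G$ such that each fiber over $O$ of the map
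$$
w:G\to G,\qquad w(x)=[g_1,x]\cdots[g_r,x],
$$
is non-empty and has at most $\ell$ elements.
\end{lemma}

\begin{proof}
The same formula defines a morphism of algebraic varieties $w_H:H\to H$, whose differential at $1$ is the operator $\sum_i(\Ad g_i-1)$ on the Lie algebra $\h$ of $H$. We first make this operator invertible.

Let $V\subset\End\h$ be the $\U$-span of all $\Ad g-1$ with $g\in G$. By Zariski density, $V$ contains $\Ad h-1$ for all $h\in H$, and therefore it contains $\ad\h$. It is closed under multiplication, because $(a-1)(b-1)=(ab-1)-(a-1)-(b-1)$. So $V$ contains the Casimir operator $\sum_i\ad\xi_i\,\ad\eta_i=1$, where $(\xi_i)$ and $(\eta_i)$ are bases of $\h$ dual for the Killing form. Write $1=\sum_jc_j(\Ad h_j-1)$ with $c_j\in\U$ and $h_j\in G$. The polynomial $\det\sum_jt_j(\Ad h_j-1)$ in the variables $t_j$ is then non-zero, so it is non-zero at some tuple $(n_j)$ of positive integers. Let $g_1,\ldots,g_r$ be the list in which $h_j$ occurs $n_j$ times.

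Now $w_H$ has invertible differential at $1$. Hence it is dominant, and its fibers over some non-empty Zariski open set have at most $\ell$ elements, for some $\ell$. That open set meets $G$, and $G$ is irreducible. So it remains to show that $w(G)$ contains a non-empty open subset of $G$.

Let $F$ be a $\Delta$-finitely generated extension of $k$ over which $G$, $H$ and the $g_i$ are defined. Let $y$ be a generic point of $G$ over $F$, and put $z=w(y)$. By Zariski density, $y$ is also a generic point of the algebraic variety $H$. As $w_H$ is dominant, the coordinates of $y$ are algebraic over $F(z)$. Differentiating their minimal polynomials shows that $F\{y\}_{\le s}$ lies in the field generated by $y$ and $F\{z\}_{\le s}$, so
$$
\operatorname{tr.deg}_FF\{y\}_{\le s}\le\operatorname{tr.deg}_FF\{z\}_{\le s}\qquad\text{for all }s.
$$
Since $z\in G$, the specialization $y\mapsto z$ gives a surjection $F\{y\}_{\le s}\to F\{z\}_{\le s}$ of finitely generated domains. By the inequality, it is injective for every $s$. Thus $z\in w(G)$ is generic for $G$, and the claim follows from Section~\ref{sec:constr}.
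\end{proof}

\subsection{Central Lemma}

\begin{lemma}\label{lem:central}
Let $E$ be a strongly connected LDAG, and let $\varrho:E\to H$ be a morphism with Zariski dense image in a connected semisimple LAG. If $Z:=\Ker\varrho$ satisfies $\tau(Z)<\tau(E)$, then $Z$ is finite.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:word} to $G=\varrho(E)$, choose preimages $e_i\in E$ of the $g_i$, and put
$$
\widetilde w(y):=[e_1,y]\cdots[e_r,y],\qquad y\in E.
$$
Then $\varrho\circ\widetilde w=w\circ\varrho$. By~\eqref{eq:central}, $Z$ is central, so $\widetilde w(y)$ depends only on $\varrho(y)$. Hence, for $x\in\varrho^{-1}(O)$, the set
$$
W_x:=\widetilde w(E)\cap xZ
$$
is an image of the fiber $w^{-1}(\varrho(x))$, and $1\le|W_x|\le\ell$. Define
$$
f:\varrho^{-1}(O)\to Z,\qquad f(x):=\prod_{u\in W_x}u^{-1}x.
$$
The order of the factors does not matter, since they lie in $Z$. There are at most $\ell$ of them, so $f$ is given by a first-order formula and is constructible. For $z\in Z$ we have $W_{xz}=W_x$, and therefore
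\begin{equation}\label{eq:equiv}
f(xz)=f(x)\,z^{|W_x|}.
\end{equation}

By Lemma~\ref{lem:const}, $f$ is constant on a non-empty open set $O'$. Fix $x\in O'$ and put $d=|W_x|\ge1$. By~\eqref{eq:equiv}, the equation $z^d=1$ holds on $Z\cap x^{-1}O'$, an open neighborhood of $1$ in $Z$. So it holds on the identity component $Z^\circ$. Commuting matrices satisfying $z^d=1$ are simultaneously diagonalizable, with $d$-th roots of unity as eigenvalues. Hence $Z^\circ$ is finite, and so is $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}
The normal closed $k$-subgroup $E_0$ has type $\tau(E)$, so $E=E_0$ is strongly connected. Let $L$ be the Zariski closure of $E$ in $\GL_n(\U)$. It is a connected LAG over $k$, and its derived group $[L,L]$ and its radical $R$ are defined over $k$.

If $E\cap[L,L]$ were a proper subgroup of $E$, it would have smaller type. By Lemma~\ref{lem:const}, the map $x\mapsto[g,x]$ would then be constant on $E$ for every $g\in E$, and $E$ would be commutative. So $E\subset[L,L]$, that is, $L=[L,L]$. In particular, $R\ne L$, and $E\cap R$ is a proper normal closed $k$-subgroup of $E$. It therefore has smaller type. By Lemma~\ref{lem:central}, the morphism $\varrho:E\to H:=L/R$ has finite kernel.

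Let $N$ be any proper normal closed $k$-subgroup of $E$. It has smaller type, so it is central by~\eqref{eq:central}. Since $\varrho(E)$ is Zariski dense, $\varrho(N)$ lies in the center of the semisimple group $H$, which is finite. Hence $N$ is finite.\qed

\subsection{Proof of Theorem~\ref{thm:split}}
By (T3), $\tau(E_0)=\tau(E)=\tau(G)>\tau(A)$. If $N$ is a normal closed $k$-subgroup of $E$, then $\pi(N)$ is finite or equal to $G$. In the first case $N\cap A$ has finite index in $N$, and in the second $E/N$ is a quotient of $A$. By (T3) and the definition of $E_0$, it follows that
\begin{equation}\label{eq:dich}
\text{either}\quad\tau(N)\le\tau(A),\qquad\text{or}\quad\pi(N)=G\ \text{ and }\ N\supset E_0.
\end{equation}
Taking $N=E_0$ gives $\pi(E_0)=G$. Thus $E_0$ is non-commutative and $E=AE_0$. As $A$ is central, every normal subgroup of $E_0$ is normal in $E$, so~\eqref{eq:dich} shows that $E_0$ is almost simple. By Theorem~\ref{thm:simple}, its proper normal closed $k$-subgroup $A\cap E_0$ is finite. It is then trivial, because $A$ is torsion-free. So $\pi:E_0\to G$ is a bijective morphism in $\LDAG_k$, and hence an isomorphism.\qed

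\begin{remark}
Unipotence was used only at the very end. For any central $A$ with $\tau(A)<\tau(G)$, the proof gives $E=AE_0$ with $A\cap E_0$ finite.
\end{remark}

\begin{remark}\label{rem:credit}
Playing strong connectedness against a subgroup of smaller type is the method of~\cite{CS}, where non-commutative almost simple LDAGs are shown to be perfect central extensions of simple ones. In~\cite{Mi}, it is applied to the preimage of a torus. Lemma~\ref{lem:const} is a differential algebraic form of Hrushovski's construction of internal quotients of stable groups; see~\cite[Chapter 2]{Po}. The canonical lifting of commutators to a central extension is classical; Hrushovski, Peterzil and Pillay~\cite[Section 2]{HPP} use it to study definable extensions in o-minimal structures. The product defining $f$ in Lemma~\ref{lem:central} imitates Schur's transfer.

Dominance of word maps with constants on algebraic groups is studied by Gordeev, Kunyavski\u{\i} and Plotkin~\cite{GKP}. Their criterion~\cite[Corollary 1.4]{GKP} concerns words that remain non-trivial when the constants are deleted, so it does not cover $w_H$. Even so, we claim no novelty for the dominance of $w_H$. What appears to be new is its transfer to Zariski dense LDAGs and its use in Lemma~\ref{lem:central}.
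\end{remark}

\section{Central extensions of commutative simple LDAGs}\label{sec:Comm}

We now determine whether non-commutativity is needed for the splitting. Let $C$ be the field of constants of $\U$; it has type $0$. We use Cassidy's theorem~\cite{Ca72} that the closed $k$-subgroups of $\Ga$ are the zero sets of left ideals in the ring $k[\Delta]$ of linear differential operators. In particular, they are $C$-vector spaces.

\subsection{Universal base field}

\begin{proposition}
If $G$ is commutative and simple over $\U$, then $\tau(G)\le0$. Hence every unipotent $A$ with $\tau(A)<\tau(G)$ is trivial, and every extension of $G$ by $A$ splits.
\end{proposition}

\begin{proof}
Suppose there is a non-zero morphism $G\to\Ga$. Its kernel is finite, and the preimage of a $C$-line in its image is infinite, hence equal to $G$. So $\tau(G)=0$ by (T3). Otherwise, identify the Zariski closure of $G$ with $\Gm^p\times\Ga^q$. The additive coordinates and the logarithmic derivatives of the multiplicative ones vanish on $G$, so $G\subset(C^\times)^p$. In both cases $\tau(G)\le 0$, and $A$ is finite and torsion-free.
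\end{proof}

\subsection{A non-split extension}
Let $\Delta=\{\partial_t,\partial_x\}$, with derivatives written as subscripts, and let $k=\Q\langle a\rangle$ for a differential indeterminate $a$. Put
$$
E:=\{v\in\Ga:\ v_t+av_x=0\},\qquad G:=\{u\in\Ga:\ u_t+(au)_x=0\},\qquad\pi(v):=v_x.
$$

\begin{proposition}
The group $G$ is simple over $k$ and has type $1$, and $C\hookrightarrow E\stackrel{\pi}{\twoheadrightarrow}G$ is a non-split central extension in $\LDAG_k$.
\end{proposition}

\begin{proof}
The coordinate rings of $E$ and $G$ are the polynomial rings $k[v,v_x,v_{xx},\ldots]$ and $k[u,u_x,u_{xx},\ldots]$. So both groups are connected of type $1$, and $\pi$ is dominant, hence surjective. Its kernel is $C$. A section would be an element $\sigma\in k[u,u_x,\ldots]$ with $\sigma_x=u$, and comparing orders shows that there is none.

Let $D=\partial_t+a\partial_x+a_x$, so that $k[\Delta]=k[\partial_x]\oplus k[\Delta]D$. A non-trivial proper closed $k$-subgroup of $G$ would give a left ideal $I$ with $k[\Delta]D\subsetneq I\subsetneq k[\Delta]$. Then $I\cap k[\partial_x]$ is generated by an operator $M=\partial_x^n+b\,\partial_x^{n-1}+\cdots$ with $n\ge1$. The commutator
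$$
DM-MD=-na_x\partial_x^n+\Bigl(b_t+ab_x-(n-1)a_xb-\tbinom{n+1}{2}a_{xx}\Bigr)\partial_x^{n-1}+\cdots
$$
lies in $I\cap k[\partial_x]$, so it equals $-na_xM$. Therefore
$$
b_t+(ab)_x=\tbinom{n+1}{2}a_{xx}.
$$
No $b\in\Q$ satisfies this equation. If $b\in k\setminus\Q$, choose a variable $\partial_t^i\partial_x^ja$ on which $b$ depends, with $i$ maximal. Then $b_t$ depends on $\partial_t^{i+1}\partial_x^ja$, while the other two terms do not. This contradiction shows that $G$ is simple over $k$.
\end{proof}

\end{document}
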